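\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\te}{\mathfrak t}\newcommand{\el}{\mathfrak l}
\newcommand{\es}{\mathfrak s}\newcommand{\rr}{\mathfrak r}
\newcommand{\me}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}\newcommand{\q}{\mathfrak q}
\newcommand{\vv}{\mathfrak v}\newcommand{\ah}{\mathfrak a}
\newcommand{\ce}{\mathfrak c}\newcommand{\z}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\co}{{\mathcal O}}\newcommand{\omin}{\co_{\sf min}}
\newcommand{\BC}{\mathbb C}\newcommand{\BZ}{\mathbb Z}
\newcommand{\vp}{\varphi}\newcommand{\ap}{\alpha}
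\newcommand{\lb}{\lambda}\newcommand{\esi}{\varepsilon}
\newcommand{\ov}{\overline}\newcommand{\md}{/\!\!/}
\newcommand{\CS}{\mathbf{CS}}
\renewcommand{\lg}{\langle}\newcommand{\rg}{\rangle}

\begin{document}
\title{Projections of nilpotent orbits associated with involutions and their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\g_0\oplus\g_1$ be a $\BZ_2$-graded simple Lie algebra and $\co\subset\g$ a nilpotent orbit. The projections $\vp:\ov\co\to\g_0$ and $\psi:\ov\co\to\g_1$ were described by Panyushev for the minimal orbit. For every $\co$ and every grading, we determine $\ov{\psi(\co)}$ and give a uniform formula for its dimension. We find all cases in which $\psi$ is generically finite and compute its degree. The degree formula also covers non-nilpotent spherical orbits and answers a question of Panyushev. For $\vp(\co)$, we determine the dimension and the semisimple parts of generic elements. We also decide when the two images generate the cone over the secant variety of $\mathbb P\co$.
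\end{abstract}
\maketitle

\section{Introduction}

\noindent
Throughout, $G$ is a simple adjoint group over $\BC$ with Lie algebra $\g$, and $\g=\g_0\oplus\g_1$ is the eigenspace decomposition for an involution $\sigma$. We denote by $G_0$ the identity component of $G^\sigma$ and by $p_i:\g\to\g_i$ the projections. Given a nonzero $G$-orbit $\co\subset\g$, let $\vp$ and $\psi$ be the restrictions of $p_0$ and $p_1$ to $\ov\co$.

Panyushev described these maps for the minimal nilpotent orbit \cite[Theorems 1.1, 1.2]{P21}. If $\omin$ meets $\g_1$, then each image has the same closure as the $G_0$-saturation of a line of semisimple elements, and $\deg\psi=2$. Otherwise each image has a dense nilpotent $G_0$-orbit. For $\sigma$ of maximal rank, he observed that $\psi$ is generically finite on every spherical orbit and asked for a formula for its degree \cite[Section 7.2]{P21}. Here we treat all nilpotent orbits and all involutions, and we answer this question.

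Fix a $\sigma$-stable Cartan subalgebra $\te=\te_0\oplus\te_1$ such that $\te_1$ is a Cartan subspace of $\g_1$, and identify $\te^*$ with $\te$. Let $\Delta_1$ be the set of roots that do not vanish on $\te_1$. Choose positive roots so that $\sigma(\Delta_1^+)=-\Delta_1^+$. Let $\Gamma_\co$ be the monoid of highest weights of the $G$-module $\BC[\ov\co]$, and let $\te_\co\subset\te$ be its linear span. This space is known for every nilpotent orbit, see Table~\ref{tab:span}.

\begin{thm}\label{thm:psi}
For every nilpotent orbit $\co$ and every involution $\sigma$,
\begin{equation}\label{eq:dim}
 \dim\psi(\co)=\dim p_1(\te_\co)+\#\{\ap\in\Delta_1^+\mid \ap|_{\te_\co}\ne0\}.
\end{equation}
If $\sigma(\te_\co)=\te_\co$, which is so whenever $\co\cap\g_1\ne\varnothing$, then
$\ov{\psi(\co)}=\ov{G_0{\cdot}(\te_\co\cap\te_1)}$.
Otherwise $(\sigma,\co)$ is one of the five cases of Lemma~\ref{lm:list}, and $\ov{\psi(\co)}$ is the variety given in Theorem~\ref{thm:unstable}.
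\end{thm}

For the second projection, fix a Cartan subalgebra $\h$ of $\g_0$. Let $\mathcal L$ be the finite set of $\sigma$-stable subalgebras $[\g^y,\g^y]$, where $y\in\h$.

\begin{thm}\label{thm:phi}
Let $\co$ be nilpotent, and let $\q\in\mathcal L$ maximise $\delta(\q)=\dim(\ov\co\cap\q)-\dim\q_0$. Put $\ah=\h\cap\q$. Then
\[
 \dim\vp(\co)=\dim\co-\delta(\q)\quad\text{and}\quad \ov{\vp(\co)}=\ov{G_0{\cdot}(\ah+\nu)}
\]
for a nilpotent $\nu\in\g_0$ commuting with $\ah$. If $\co\cap\g_1\neq\varnothing$, then $\nu=0$.
\end{thm}

This gives the dimension of the orbit of $\nu$ under the centraliser of $\ah$. When $\co\cap\g_1=\varnothing$, we do not identify that orbit in general.

Now let $\co$ be a spherical orbit, not necessarily nilpotent, and put $r=\dim\te_\co$. For $\lb\in\Gamma_\co$, let $d(\lb)$ be the least degree of a polynomial whose restriction to $\ov\co$ is a highest weight vector of weight $\lb$. Set
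\[
 e(\co)=\lim_{n\to\infty}\frac{r!}{n^r}\,\#\{\lb\in\Gamma_\co\mid d(\lb)\le n\}.
\]
In Lemma~\ref{lm:r} we attach to $\co$ a point $s_\co\in\te$, which is zero if $\co$ is nilpotent. Let $W_\co$ be the group of transformations of the affine space $p_1(s_\co)+\te_\co$ induced by its stabiliser in the Weyl group $W$.

\begin{thm}\label{thm:deg}
If $\co$ is spherical and $\te_\co\subset\te_1$, then $\psi$ is generically finite and
\[
 \deg\psi=|W_\co|\cdot e(\co).
\]
In particular, this holds for all spherical orbits if $\sigma$ has maximal rank.
\end{thm}

The degree equals $2^r$ for nilpotent orbits of height $2$, but it is larger in height $3$. For instance, it is $34560$ for the orbit $4A_1$ in $E_8$, see Table~\ref{tab:deg}. Two further results concern nilpotent orbits.
\begin{itemize}
\item Outside Theorem~\ref{thm:deg}, there is exactly one series for which $\psi$ is generically finite, and there $\deg\psi=2^{r-1}$ (Corollary~\ref{cl:finite}).
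\item The affine cone $\CS(\co)$ over the secant variety of $\ov{\mathbb P\co}$ equals $\ov{G{\cdot}\psi(\co)}$ if and only if $\te_\co\subset\te_1$. The equality $\ov{G{\cdot}\vp(\co)}=\ov{G{\cdot}\psi(\co)}$ holds for all spherical orbits meeting $\g_1$, but not for all orbits (Theorem~\ref{thm:secant}).
\end{itemize}

The closest earlier results are the following. For $\sigma$ of maximal rank, \eqref{eq:dim} amounts to a theorem of Panyushev and Vinberg \cite{PV}. The orbits with $\ov\co\cap\g_1=\{0\}$ are classified and studied in \cite{P24a}. The spaces $\te_\co$ and the equality $\CS(\co)=\ov{G{\cdot}\te_\co}$ come from \cite{P24b}. Since $\vp$ is a moment map, the general shape of $\ov{\vp(\co)}$ follows from work of Losev \cite{Lo}. If $\co$ meets $\g_1$, then $\ov{\vp(\co)}$ can also be obtained from the theorem of Timashev and Zhgoon on invariant Lagrangian subvarieties \cite{TZ}. What Theorem~\ref{thm:phi} adds is a finite rule for $\ah$ and for the dimension. The map $\psi$ is not a moment map, so these results do not apply to it.

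\underline{Main notation}. We write $\Phi$ for the Killing form, $\perp$ for orthogonality with respect to $\Phi$, and $\theta$ for the highest root. The centraliser of $x$ is $\g^x$, and $V^x=V\cap\g^x$ for a subspace $V\subset\g$. If $V$ is $\sigma$-stable, then $V_i=V\cap\g_i$. A root $\ap$ has a root vector $e_\ap$ and a root subalgebra $\fsl_2(\ap)$. Simple roots and fundamental weights are numbered as in Bourbaki.

\section{Recollections on involutions and weight monoids}

\subsection{Involutions}
Let $\me$ be the centraliser of $\te_1$ in $\g_0$. It is spanned by $\te_0$ and the $e_\ap$ with $\ap\notin\Delta_1$. Put $\n=\lg e_\ap\mid\ap\in\Delta_1^+\rg$. Then
\begin{equation}\label{eq:basis}
 \g_0=\me\oplus\lg e_\ap+\sigma(e_\ap)\mid\ap\in\Delta_1^+\rg,\qquad
 \g_1=\te_1\oplus\lg e_\ap-\sigma(e_\ap)\mid\ap\in\Delta_1^+\rg .
\end{equation}
Take a one-parameter subgroup $\gamma$ of $\exp\te_1$ on which all roots in $\Delta_1^+$ are positive. In the Grassmannians of $\g$, we have
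\begin{equation}\label{eq:lim}
 \lim_{t\to\infty}\gamma(t)\g_0=\vv_0:=\me\oplus\n,\qquad
 \lim_{t\to\infty}\gamma(t)\g_1=\vv_1:=\te_1\oplus\n .
\end{equation}
The orthogonal complement of $p_i([\g,x])$ in $\g_i$ is $\g_i^x$. Hence, for any orbit $\co$,
\begin{equation}\label{eq:codim}
 \dim\g_i-\dim p_i(\co)=\min_{x\in\co}\dim\g_i^x .
\end{equation}
The same holds in any $\sigma$-stable semisimple subalgebra of $\g$.

\subsection{Local structure}
Let $\co$ be any orbit. Its rank is $r=\dim\te_\co$. Its complexity $c(\co)$ is the least codimension of an orbit of a Borel subgroup, and $\co$ is spherical if $c(\co)=0$. The centraliser $L$ of $\te_\co$ is a Levi subgroup of a standard parabolic subgroup $P=LP_u$. Put $\es=\el\cap\te_\co^\perp$.

We use the local structure theorem in its form for quasi-affine varieties \cite[\S\S2--3]{Kn}. It provides a smooth irreducible $L$-stable subvariety $Z\subset\co$ such that $P_u\times Z\to\co$ is an open immersion and $\el^x=\es$ for all $x\in Z$. It follows that
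\begin{equation}\label{eq:lst}
 \p^x=\es\quad(x\in Z),\qquad \dim\co=\dim P_u+r+c(\co).
\end{equation}

\subsection{The spaces $\te_\co$}
For nilpotent orbits, these spaces are determined in \cite{P24b} and recorded in Table~\ref{tab:span}. In the classical cases, $k$ is the matrix rank of $x\in\co$. For one of the two very even orbits with $x^2=0$, the sign of $\esi_k$ must be changed. One always has $\te_{\omin}=\lg\theta\rg$. The non-minimal orbits in exceptional algebras that are not listed have $\te_\co=\te$.

\begin{table}[ht]
\caption{The spaces $\te_\co$}\label{tab:span}
\begin{tabular}{c|c|l}
$\g$&$\co$&$\te_\co$\\ \hline
$\fsl_N$&$x^2=0$&$\lg\esi_i-\esi_{N+1-i}\mid i\le k\rg$\\
&$x^2\ne0$&$\{t\in\te\mid \esi_i(t)=0\text{ for }k<i\le N-k\}$\\
$\fsp_{2n}$&any&$\lg\esi_i\mid i\le\min(k,n)\rg$\\
$\fso_N$&$x^2=0$&$\lg\esi_{2i-1}+\esi_{2i}\mid i\le k/2\rg$\\
&$x^2\ne0$&$\lg\esi_i\mid i\le\min(k,N/2)\rg$\\ \hline
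$F_4$&$\tilde A_1$&$\lg\varpi_1,\varpi_4\rg$\\
$E_6$&$2A_1$&$\lg\varpi_2,\varpi_1+\varpi_6\rg$\\
&$3A_1,\ A_2$&$\lg\varpi_2,\varpi_4,\varpi_1+\varpi_6,\varpi_3+\varpi_5\rg$\\
$E_7$&$2A_1$&$\lg\varpi_1,\varpi_6\rg$\\
&$(3A_1)''$&$\lg\varpi_1,\varpi_6,\varpi_7\rg$\\
&$(3A_1)',\ A_2$&$\lg\varpi_1,\varpi_3,\varpi_4,\varpi_6\rg$\\
$E_8$&$2A_1$&$\lg\varpi_1,\varpi_8\rg$\\
&$3A_1,\ A_2$&$\lg\varpi_1,\varpi_6,\varpi_7,\varpi_8\rg$
\end{tabular}
\end{table}

\begin{lm}\label{lm:list}
Up to automorphisms of $\g$, the pairs $(\g,\g_0)$ and nilpotent orbits with $\sigma(\te_\co)\ne\te_\co$ are the following, where $p\le q$:
\begin{itemize}
\item[(a)] $(\fsl_{2n},\fsp_{2n})$, with $x^2\ne0$, $k$ odd and $k<n$;
\item[(b)] $(\fsp_{2p+2q},\fsp_{2p}\oplus\fsp_{2q})$, with $k$ odd and $k<2p$;
\item[(c)] $(\fsl_{2n},\fsp_{2n})$, with $x^2=0$, $k$ odd and $k<n$;
\item[(d)] $(\fso_{p+q},\fso_p\oplus\fso_q)$, with $x^2=0$, $p$ odd and $p<k$;
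\item[(e)] $(E_6,F_4)$ or $(F_4,B_4)$, with $\co=\omin$.
\end{itemize}
In all these cases $\co\cap\g_1=\varnothing$.
\end{lm}

\begin{proof}
We read the action of $\sigma$ on $\te$ from the Satake diagram. In maximal rank it is $-1$. For the other classical pairs it is as follows, the remaining $\esi_j$ being fixed.
\begin{itemize}
\item For $(\fsl_{p+q},\mathfrak s(\fgl_p\oplus\fgl_q))$, it exchanges $\esi_i$ and $\esi_{p+q+1-i}$ for $i\le p$.
\item For $(\fso_{p+q},\fso_p\oplus\fso_q)$, it changes the signs of $\esi_1,\dots,\esi_p$.
\item For $(\fsl_{2n},\fsp_{2n})$, $(\fso_{2n},\fgl_n)$ and the pair in (b), it exchanges $\esi_{2i-1}$ and $-\esi_{2i}$ for $i\le n$, $i\le n/2$ and $i\le p$, respectively.
\end{itemize}
Since $k$ is even in $\fso_N$, Table~\ref{tab:span} yields (a)--(d).

For exceptional $\g$, the space $\te_1$ is $\te$ or one of the spaces in the table, with two exceptions: $\te_1=\lg\varpi_1,\varpi_6\rg$ for $(E_6,F_4)$ and $\te_1=\lg\varpi_4\rg$ for $(F_4,B_4)$. For these two pairs $\sigma(\theta)\perp\theta$, and for all others $\theta\in\te_1$. This gives (e).

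Let $\co\ne\omin$. We must check that the orthogonal projections onto $\te_\co$ and $\te_1$ commute. This is clear if one space contains the other, which leaves two situations. In $E_7$, the spaces may be those of $(3A_1)'$ and $(3A_1)''$. The second is $\lg\varpi_1,\varpi_6\rg\oplus\lg\ap_7\rg$, and $\ap_7$ is orthogonal to the first. For $(E_6,F_4)$, we have $\varpi_1+\varpi_6\in\te_\co$ and $\varpi_1-\varpi_6\perp\te_\co$. The projections commute in both situations.

Finally, elements of $\g_1$ have even rank in (a)--(c). In (d), the $p\times q$ block of a square-zero element of $\g_1$ has isotropic image, so such an element has rank at most $p$. For (e), see \cite[Example 4.8]{P21}.
\end{proof}

\section{Reduction to a semisimple subalgebra}

\noindent
In this section $\co$ is an arbitrary orbit. Put $\rr=\z_\g(\es)\cap\es^\perp$, so that $\z_\g(\es)=\z(\es)\oplus\rr$ is a sum of ideals. Let $R$ be the connected subgroup with Lie algebra $\rr$.

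\begin{lm}\label{lm:r}
The algebra $\rr$ is semisimple, and $\te_\co$ is a Cartan subalgebra of it. There is a unique $s_\co\in\z(\es)$ with $Z\subset s_\co+\rr$. If $\co$ is nilpotent, then $s_\co=0$.
\end{lm}

\begin{proof}
For $x\in Z$ we have $\es\subset\g^x$. Thus $Z\subset\z(\es)\oplus\rr$ and $T_xZ\subset[\g,x]\subset\es^\perp$. Hence the $\z(\es)$-component is constant on $Z$. If $x$ is nilpotent, then $x\in[\g,x]$, and this component vanishes. The algebra $\rr$ is reductive, and the centraliser of $\te_\co$ in it is $\el\cap\es^\perp=\te_\co$. Its centre therefore lies in $\te_\co^x=0$.
\end{proof}

\begin{prop}\label{prop:section}
The set $G_0{\cdot}Z$ is dense in $\co$. If $\vv_i\subset\p$, which always holds for $i=1$, then $\dim\g_i^x\le\dim(\vv_i\cap\es)$ for generic $x\in Z$.
\end{prop}

\begin{proof}
Fix $x\in Z$. As $\vv_0$ contains all positive root spaces, $[\vv_0,x]+T_xZ=T_x\co$. By \eqref{eq:lim}, the same equality holds with $\gamma(t)\g_0$ in place of $\vv_0$ for almost all $t$. Applying $\gamma(t)^{-1}$, which preserves $Z$, we get
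\[
 [\g_0,x_t]+T_{x_t}Z=T_{x_t}\co,\qquad\text{where } x_t=\gamma(t)^{-1}x\in Z.
\]
This proves the first assertion. Semicontinuity also gives, for almost all $t$,
\[
 \dim\g_i^{x_t}=\dim(\gamma(t)\g_i\cap\g^x)\le\dim\vv_i^x .
\]
If $\vv_i\subset\p$, then $\vv_i^x=\vv_i\cap\es$ by \eqref{eq:lst}.
\end{proof}

The right-hand side of \eqref{eq:dim} equals $\dim\vv_1-\dim(\vv_1\cap\es)$. By \eqref{eq:codim} and the proposition, it is a lower bound for $\dim\psi(\co)$ in all cases.

\begin{thm}\label{thm:reduction}
Suppose that $\sigma(\te_\co)=\te_\co$ and $\vv_i\subset\p$. Then
\[
 \ov{p_i(\co)}=\ov{G_0{\cdot}(p_i(s_\co)+\rr_i)},
\]
and this variety has codimension $\dim(\vv_i\cap\es)$ in $\g_i$.
\end{thm}

\begin{proof}
The algebras $\es$ and $\rr$ are $\sigma$-stable. Since $\es$ is spanned by $\es\cap\te$ and root vectors, \eqref{eq:basis} shows that $\dim\es_i=\dim(\vv_i\cap\es)$. We have $\es_i\subset\g_i^x$ on $Z$, so Proposition~\ref{prop:section} gives $\g_i^x=\es_i$ for generic $x\in Z$. The density of $G_0{\cdot}Z$ and \eqref{eq:codim} now give the codimension. The density and Lemma~\ref{lm:r} give the inclusion `$\subset$'.

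For generic $x\in Z$, we have $\rr_i^x\subset\rr\cap\es=0$. Apply \eqref{eq:codim} to the $R$-orbit of $x-s_\co$ in $\rr$. It shows that $p_i(R{\cdot}x)$ is dense in $p_i(s_\co)+\rr_i$, which proves `$\supset$'.
\end{proof}

\section{Projections to $\g_1$}

\subsection{The case with $\sigma(\te_\co)=\te_\co$}

\begin{thm}\label{thm:stable}
Let $\co$ be any orbit with $\sigma(\te_\co)=\te_\co$. Then \eqref{eq:dim} holds and
\[
 \ov{\psi(\co)}=\ov{G_0{\cdot}\bigl(p_1(s_\co)+(\te_\co\cap\te_1)\bigr)} .
\]
\end{thm}

\begin{proof}
We have $\te_1=(\te_\co\cap\te_1)\oplus(\es\cap\te_1)$ and $[\rr,\es]=0$. An element of $\rr_1$ commuting with $\te_\co\cap\te_1$ therefore commutes with $\te_1$, and so lies in $\te_1\cap\rr=\te_\co\cap\te_1$. Thus $\te_\co\cap\te_1$ is a Cartan subspace of $\rr_1$. By \cite{KR}, its $(R\cap G_0)$-saturation is dense in $\rr_1$. Since $R$ fixes $p_1(s_\co)$, Theorem~\ref{thm:reduction} gives the result.
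\end{proof}

\subsection{The case with $\sigma(\te_\co)\ne\te_\co$}
In cases (c)--(e) of Lemma~\ref{lm:list}, the roots lying in $\te_\co$ are $\pm\beta_1,\dots,\pm\beta_r$, where the $\beta_j$ are long and pairwise orthogonal. The involution permutes these roots, except for one pair $\pm\beta$. Namely, $\beta$ is $\esi_k-\esi_{2n+1-k}$ in (c), $\esi_p+\esi_{p+1}$ in (d), and $\theta$ in (e). The root $\beta'=-\sigma(\beta)$ is orthogonal to $\te_\co$.

\begin{thm}\label{thm:unstable}
Formula \eqref{eq:dim} holds in all cases of Lemma~\ref{lm:list}. The variety $\ov{\psi(\co)}$ is
\begin{itemize}
\item the set of matrices of rank at most $2k$ in $\g_1$, in case {\rm(a)};
\item the set of matrices of rank at most $k$ in $\g_1\simeq\mathrm{Mat}_{2p\times2q}$, in case {\rm(b)};
\item $\ov{G_0{\cdot}\bigl((\te_\co\cap\te_1)+p_1(e_\beta)\bigr)}$, in cases {\rm(c)--(e)}.
\end{itemize}
\end{thm}

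\begin{proof}
In (a) and (b), the indicated variety $D$ clearly contains $\psi(\co)$. By the lower bound for $\dim\psi(\co)$, it suffices to show that $D$ is irreducible of codimension $\dim(\vv_1\cap\es)$.

(a) Here $\g_1$ is the hyperplane in $\wedge^2\BC^{2n}$ defined by the symplectic form $\omega$. The variety $D$ is the image of the quadric $\sum_{i=1}^k\omega(u_i,v_i)=0$ under the map $(u_i,v_i)\mapsto\sum u_i\wedge v_i$, so it is irreducible. Being a hyperplane section of the Pfaffian variety, it has codimension $\binom{2n-2k}2$ in $\g_1$. The algebra $\es$ has $\binom{2n-2k}2$ positive roots. Exactly $n-k-1$ of them vanish on $\te_1$, and $\dim(\te_1\cap\es)=n-k-1$. Hence $\dim(\vv_1\cap\es)=\binom{2n-2k}2$.

(b) The variety $D$ is irreducible of codimension $(2p-k)(2q-k)$. The algebra $\es$ is the symplectic algebra on the indices $j>k$. Its $\sigma$-stable subalgebra on the indices $j>k+1$ contributes $(2p-k-1)(2q-k-1)$ to $\dim(\vv_1\cap\es)$. The roots $2\esi_{k+1}$ and $\esi_{k+1}\pm\esi_j$ contribute the remaining $2(p+q-k-1)+1$. The sum is $(2p-k)(2q-k)$.

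(c)--(e) By Lemma~\ref{lm:r}, $\rr=\bigoplus_j\fsl_2(\beta_j)$. Let $N_j$ be the nonzero nilpotent orbit in $\fsl_2(\beta_j)$. Since $\te_\co^x=0$ on $Z$, we have $Z\subset\prod N_j\subset\co$. By Proposition~\ref{prop:section}, $G_0{\cdot}p_1(\prod N_j)$ is dense in $\ov{\psi(\co)}$.

Write $\rr=\rr'\oplus\fsl_2(\beta)$. The ideal $\rr'$ is $\sigma$-stable, and $\ce=\te_\co\cap\te_1$ is a Cartan subspace of $\rr'_1$. The set $p_1(\prod_{\beta_j\ne\beta}N_j)$ is dense in $\rr_1'$, as one checks for a $\sigma$-stable copy of $\fsl_2$ and for two copies exchanged by $\sigma$. The algebras $\fsl_2(\beta)$ and $\fsl_2(\beta')$ are exchanged by $\sigma$, and they commute with each other and with $\rr'$. The remaining factor $N_j$ therefore projects onto the orbit of $y=p_1(e_\beta)$ under the corresponding diagonal subgroup of $G_0$. Thus $\ov{\psi(\co)}=\ov{G_0{\cdot}(\ce+y)}$.

It remains to bound the dimension from above. We have $\dim G_0{\cdot}b=\frac12\dim G{\cdot}b$ for $b\in\g_1$ \cite{KR}. Hence
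\[
 \dim\psi(\co)\le\dim\ce+\#\{\ap>0\mid\ap|_\ce\ne0\}+\tfrac12\dim[\z_\g(\ce),y].
\]
Consider $\z_\g(\ce)$ as a module over $\fsl_2(\beta)\oplus\fsl_2(\beta')$. Both roots are long, and $\sigma$ exchanges the factors. So this module is the sum of the adjoint module, $u$ copies of $\BC^2\otimes\BC^2$, $v$ copies of each of the two simple $2$-dimensional modules, and a trivial module. It follows that $\frac12\dim[\z_\g(\ce),y]=2+u+v$. Exactly $1+u+v$ positive roots of $\z_\g(\ce)$ are orthogonal neither to $\beta\in\te_\co$ nor to $\beta+\beta'\in\te_1$. As $\dim p_1(\te_\co)=\dim\ce+1$, our bound is at most the right-hand side of \eqref{eq:dim}.
\end{proof}

This completes the proof of Theorem~\ref{thm:psi}. Comparing \eqref{eq:dim} with \eqref{eq:lst}, we obtain
\begin{equation}\label{eq:fibre}
 \dim\co-\dim\psi(\co)=c(\co)+\dim(\te_\co\cap\te_0)+\#\{\ap>0\mid\ap\notin\Delta_1,\ \ap|_{\te_\co}\ne0\}
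\end{equation}
whenever $\co$ is nilpotent or $\te_\co$ is $\sigma$-stable.

\begin{cl}\label{cl:finite}
For nilpotent $\co$, the map $\psi$ is generically finite exactly in the following cases, up to automorphisms of $\g$:
\begin{itemize}
\item[\sf(i)] $\co$ is spherical and $\te_\co\subset\te_1$;
\item[\sf(ii)] $(\g,\g_0)=(\fso_{4r},\fso_{2r-1}\oplus\fso_{2r+1})$ and $\co$ has partition $(2^{2r})$.
\end{itemize}
In case {\sf(ii)}, $\deg\psi=2^{r-1}$.
\end{cl}

\begin{proof}
If $\te_\co$ is $\sigma$-stable, then \eqref{eq:fibre} vanishes exactly in case {\sf(i)}. Otherwise $\te_\co\not\subset\te_1$, and the last term of \eqref{eq:fibre} is nonzero whenever $\me$ is semisimple. In Lemma~\ref{lm:list}, this leaves only (d) with $q=p+2$. That is case {\sf(ii)}, and there all three terms vanish.

In case {\sf(ii)}, take a generic $b\in\ce+p_1(e_\beta)$ and let $x=a+b\in\psi^{-1}(b)$. The relations $x^2=\sigma(x)^2=0$ give $ab=-ba$. So $x$ preserves the $r$ generalised eigenspaces of $b^2$, which are $4$-dimensional. Thus $x=\sum x_j$ with
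\[
 x_j\in\fso_4=\fsl_2(\esi_{2j-1}+\esi_{2j})\oplus\fsl_2(\esi_{2j-1}-\esi_{2j}).
\]
Since $x_j\ne0$ and $x_j^2=0$, the element $x_j$ is a nonzero nilpotent in one summand. For $j<r$ both summands are $\sigma$-stable, so $x_j\in N_j$, and there are two choices for it. The very even class of $\co$ then forces $x_r\in N_r$. Finally, $p_1$ is injective on $N_r$.
\end{proof}

\section{Projections to $\g_0$ and secant varieties}

\subsection{The image of $\vp$}
We use three known facts.
\begin{itemize}
\item[(A)] Let $\co'$ be a nilpotent orbit of a reductive group and $H$ a connected reductive subgroup. Then $\BC(\co')^H$ is the quotient field of $\BC[\co']^H$ (\cite{Lo}, \cite[Proposition 2.9]{AP}). Hence $\dim\ov{\co'}\md H$ is the codimension of a generic $H$-orbit in $\co'$.
\item[(B)] If $X$ is an affine $G_0$-variety and $S\subset G_0$ is a torus, then $X^S\md N_{G_0}(S)\to X\md G_0$ is finite \cite{Lu}.
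\item[(C)] A nilpotent orbit meeting $\g_1$ also meets the real form with Cartan involution $\sigma$ \cite[\S9.5]{CM}. Its real points are then Zariski dense, and both components of a real point are semisimple.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Put $\delta=\dim\ov\co\md G_0$. By (A) and \eqref{eq:codim}, $\dim\vp(\co)=\dim\co-\delta$.

Let $\q=[\g^y,\g^y]$ be any member of $\mathcal L$, and let $\co'$ be a $Q$-orbit of maximal dimension in $\ov\co\cap\q$. The centre of $\g^y$ acts trivially on $\co'$. Applying (B) to the smallest torus whose Lie algebra contains $y$, we see that $\ov{\co'}\md Q_0\to\ov\co\md G_0$ is finite. With (A), this gives
\begin{equation}\label{eq:delta}
 \delta(\q)\le\dim\ov{\co'}\md Q_0\le\delta .
\end{equation}

Set $\Omega_\q=\{x\in\ov\co\cap\q\mid\q_0^x=0\}$. We claim that every closed $G_0$-orbit in $\ov\co$ meets some $\Omega_\q$. Choose a point $x$ in the orbit whose reductive stabiliser has a maximal torus $S$ with $\mathrm{Lie}\,S\subset\h$. Let $\q$ correspond to a generic $y\in\mathrm{Lie}\,S$. Then $x\in\q$, because $x$ is nilpotent. Moreover, $\q_0^x\subset\q\cap\mathrm{Lie}\,S=0$, which proves the claim. So some $\Omega_\q$ dominates $\ov\co\md G_0$, and for this $\q$ we get $\delta\le\dim\Omega_\q-\dim\q_0\le\delta(\q)$. The dimension formula follows.

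Now let $\q$ be any maximiser, so that equalities hold in \eqref{eq:delta}. The first means that generic $Q_0$-stabilisers on $\co'$ are finite, so $\vp(\co')$ is dense in $\q_0$ by \eqref{eq:codim}. The second means that $\ov{\co'}$ maps onto $\ov\co\md G_0$. Since $\ah$ is a Cartan subalgebra of $\q_0$, the varieties $\ah$ and $\ov{\vp(\co)}$ have the same image in $\g_0\md G_0$.

A generic point of $\ov{\vp(\co)}$ is therefore conjugate to $a+\nu$, where $a\in\ah$ is generic and $\nu$ is one of finitely many representatives of the nilpotent orbits in $\z_{\g_0}(\ah)$. For each $\nu$, the set $\ah_\nu=\{a\in\ah\mid a+\nu\in\ov{\vp(\co)}\}$ is closed. By irreducibility, one of the sets $G_0{\cdot}(\ah_\nu+\nu)$ is dense in $\ov{\vp(\co)}$. Comparing images in $\g_0\md G_0$ gives $\ah_\nu=\ah$. If $\co$ meets $\g_1$, then $\nu=0$ by (C).
\end{proof}

\subsection{A relation with the secant variety}

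\begin{thm}\label{thm:secant}
Let $\co$ be nilpotent.
\begin{itemize}
\item[\sf(i)] $\ov{G{\cdot}\psi(\co)}=\CS(\co)$ if and only if $\te_\co\subset\te_1$.
\item[\sf(ii)] If $\te_\co\subset\te_1$, then $\ov{\vp(\co)}=\ov{G_0{\cdot}\rr_0}$ and
\[
 \dim\psi(\co)=\dim\co-c(\co),\qquad\dim\vp(\co)=\dim\co-c(\co)-r.
\]
In this case, $\ov{G{\cdot}\vp(\co)}=\CS(\co)$ if and only if the Weyl group of $\rr$ contains $-1$.
\item[\sf(iii)] If $\co$ is spherical and meets $\g_1$, then $\ov{G{\cdot}\vp(\co)}=\ov{G{\cdot}\psi(\co)}$.
\end{itemize}
\end{thm}

\begin{proof}
{\sf(i)} Recall that $\CS(\co)=\ov{G{\cdot}\te_\co}$ \cite{P24b}. The condition is sufficient by Theorem~\ref{thm:stable}. Conversely, the equality implies $\te_\co\subset\ov{G{\cdot}\te_1}$, so every $\lb\in\Gamma_\co$ is $W$-conjugate to an element of $\te_1$. Using the little Weyl group, we can make that element dominant. It then equals $\lb$.

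{\sf(ii)} Here $\me\subset\es$, so Theorem~\ref{thm:reduction} applies with $i=0$ and gives $\dim\vp(\co)=\dim P_u$. The two formulas follow from \eqref{eq:lst} and \eqref{eq:fibre}. Next, $\ov{G{\cdot}\rr_0}=\ov{G{\cdot}\te_\co}$ if and only if $\rr_0$ has rank $r$, that is, $\sigma|_\rr$ is inner. Since $\sigma=-1$ on $\te_\co$, this is the stated condition.

{\sf(iii)} A nilpotent orbit meeting $\g_1$ is $\sigma$-stable. Every nilpotent orbit is stable under an involution of maximal rank, so the graded components of $\BC[\ov\co]$ are self-dual $G$-modules. As $\BC[\ov\co]$ is multiplicity-free, $\BC[\ov\co\times\ov\co]^G$ is concentrated in bidegrees $(j,j)$. Hence $f(x-y)=f(\sqrt{-1}(x+y))$ for $x,y\in\co$ and $f\in\BC[\g]^G$. Taking $y=\sigma(x)$ and using (C), we see that $\psi(x)$ is $G$-conjugate to $\sqrt{-1}\,\vp(x)$ for generic $x$. Both images are cones, so the assertion follows.
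\end{proof}

For $\omin$ one has $c(\omin)=0$ and $r=1$, and {\sf(ii)} gives the dimensions in \cite[Theorem 1.1]{P21}. For the regular nilpotent orbit and the pair $(\fsl_3,\fso_3)$, parts {\sf(i)} and {\sf(ii)} show that the two $G$-saturations differ.

\section{The degree for spherical orbits}

\subsection{The degree formula}
Let $\co$ be spherical with $\te_\co\subset\te_1$. Then $\psi$ is generically finite by \eqref{eq:fibre}. Put
\[
 E=p_1(s_\co)+\te_\co,\qquad Y=\ov{G{\cdot}E},\qquad X=\ov\co\times\sigma(\ov\co),
\]
and define $\mu:X\to\g$ by $\mu(x,y)=(x-y)/2$. The involution $\iota(x,y)=(\sigma(y),\sigma(x))$ of $X$ satisfies $\iota(gz)=\sigma(g)\iota(z)$ and $\mu\circ\iota=-\sigma\circ\mu$. Its fixed points are the pairs $(x,\sigma(x))$, and $\mu(x,\sigma(x))=\psi(x)$.

\begin{lm}\label{lm:double}
We have $\ov{\mu(X)}=Y$, and the map $X\md G\to Y\md G$ is generically finite. If $m$ is its degree, then $\deg\psi=2^rm$.
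\end{lm}

\begin{proof}
For generic $x\in\co$, \eqref{eq:codim} gives $[\g_1,x]=T_x\co$. Consider the action map $G\times X^\iota\to X$ at the point $(1,(x,\sigma(x)))$. The image of its differential contains $([v,x],\pm[v,\sigma(x)])$ for all $v\in\g_1$, so the differential is onto. Thus $G{\cdot}X^\iota$ is dense in $X$. It follows that $\iota$ acts trivially on $X\md G$. By Theorem~\ref{thm:stable}, it also follows that $\ov{\mu(X)}=Y$.

Let $b\in E$ be generic and $F=\mu^{-1}(b)$. Then $G^b=L$ and $T_bY=[\g,b]+\te_\co=\es^\perp$. The variety $X$ is a finite union of products of two orbits. Those that do not dominate $Y$ miss $F$, and to the others we apply generic smoothness. For every $z=(x,y)\in F$, this gives $[\g,x]+[\g,y]=\es^\perp$, that is, $\g^z=\es$. Hence every $L$-orbit in $F$ is a principal homogeneous space of the $r$-dimensional torus $L/G^z$. By \eqref{eq:lst}, $\dim F=\dim X-\dim Y=r$, so there are finitely many such orbits.

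The orbit $G{\cdot}b$ is closed and of maximal dimension in $Y$, so it is a fibre of $Y\to Y\md G$. All $G$-orbits in the closed set $\mu^{-1}(G{\cdot}b)$ have the same dimension, and hence are closed. The $L$-orbits in $F$ thus correspond bijectively to the points of a generic fibre of $X\md G\to Y\md G$. So this map is generically finite and $F$ consists of $m$ orbits.

Since $\iota$ preserves $F$ and is trivial on $X\md G$, it preserves each orbit $L{\cdot}z$ in $F$. The involution $\sigma$ inverts $\exp\te_\co$, which maps onto $L/G^z$. If $\iota(z)=t_0z$, then $\iota(tz)=t^{-1}t_0z$ for $t\in L/G^z$. The equation $t^2=t_0$ has $2^r$ solutions. Hence $\#\psi^{-1}(b)=\#F^\iota=2^rm$.
\end{proof}

The next lemma is an instance of Losev's equidimensionality theorem for invariant moment maps \cite{Lo}. We include a direct proof.

\begin{lm}\label{lm:finite}
If $\co$ is nilpotent, then $\BC[X]^G$ is a finite module over $\mu^*\BC[\g]^G$.
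\end{lm}

\begin{proof}
Let $\mathfrak N\subset\g$ be the nilpotent cone. Since the algebras are graded, it suffices to prove that each $f\in\BC[X]^G$ takes finitely many values on $\mu^{-1}(\mathfrak N)$.

Rescale the standard Poisson structures on the factors of $X$ so that $\mu$ is a moment map. The symplectic leaves are the products of two orbits. The $G$-equivariant derivation $\xi=\{f,\cdot\}$ kills $\mu^*\BC[\g]$. It also kills $\BC[X]^G$, which is algebraic over $\mu^*\BC[\g]^G$ by Lemma~\ref{lm:double}.

Let $I$ be the ideal of a closed orbit $G{\cdot}z$. The $G$-stable ideal $I+\xi(I)$ has invariants $I^G+\xi(I^G)=I^G$. It is therefore proper, and so equals $I$. Thus $\xi_z=\eta{\cdot}z$ for some $\eta\in\g$, and $[\eta,\mu(z)]=d\mu(\xi_z)=0$. On the tangent space to the leaf at $z$, we get $df=\pm\Phi(\eta,d\mu(\cdot))$. Hence $df(v)=0$ for every vector $v$ tangent to the leaf such that $d\mu(v)\in[\g,\mu(z)]$.

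Suppose that $f$ takes infinitely many values on $\mu^{-1}(\mathfrak N)$. Choose a minimal closed irreducible $G$-stable subset $C\subset\mu^{-1}(\mathfrak N)$ on which $f$ is not constant. By minimality, $f$ takes finitely many values on the union of the orbits of non-maximal dimension in $C$. So generic orbits in $C$ are closed. Moreover, a dense open subset of $C$ lies in one leaf and is mapped by $\mu$ into one orbit. By the previous paragraph, $d(f|_C)$ vanishes generically, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Filter all coordinate rings by degree and put $\mathcal A=\BC[X]^G$. The reduced quotient of $\mathrm{gr}\,\BC[\ov\co]$ is $\BC[\ov{\co_0}]$ for a nilpotent orbit $\co_0$ \cite{BK}. It is multiplicity-free and $\Gamma_{\co_0}\subset\Gamma_\co$, so Lemma~\ref{lm:finite} applies to $\co_0$. The algebra $\mathrm{gr}\,\mathcal A$ is finitely generated, with reduced quotient $\BC[\ov{\co_0}\times\sigma(\ov{\co_0})]^G$. Hence it is finite over $\BC[\g]^G$. In other words, the filtration of the $\BC[\g]^G$-module $\mathcal A$ is good.

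For a finite $\BC[Y]^G$-module $M$ with a good filtration, put $e(M)=\lim r!\,n^{-r}\dim M_{\le n}$. This multiplicity is independent of the good filtration and additive in exact sequences. It vanishes on torsion modules, because $\dim Y\md G=r$. It is therefore proportional to the rank of $M$. The module $\BC[E]$, a quotient of $\BC[\te]$, has multiplicity $1$. Its rank is $\#(W{\cdot}b\cap E)=|W_\co|$, where $b\in E$ is generic. Since $\mathcal A$ has rank $m$, we obtain $m=|W_\co|\,e(\mathcal A)$.

Let $V_\lb$ be the simple module with highest weight $\lb$. Then $\mathrm{gr}\,\BC[\ov\co]$ is the sum of the $V_\lb$ with $\lb\in\Gamma_\co$, placed in degrees $d(\lb)$. As $\sigma(\lb)=-\lb$, the module $\mathrm{gr}\,\BC[\sigma(\ov\co)]$ is the sum of the $V_\lb^*$, placed in the same degrees. Therefore
\[
 \dim\mathcal A_{\le n}=\#\{\lb\in\Gamma_\co\mid 2d(\lb)\le n\}.
\]
So the limit $e(\co)$ exists and equals $2^re(\mathcal A)$. By Lemma~\ref{lm:double}, $\deg\psi=2^rm=|W_\co|\,e(\co)$.
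\end{proof}

\subsection{Nilpotent orbits}
A nilpotent orbit is spherical if and only if its height $\max\{j\mid(\mathrm{ad}\,x)^j\ne0\}$ is $2$ or $3$, see \cite{P03}. For such an orbit, $d$ extends to a linear function on $\te_\co$. Then $e(\co)$ is $r!$ times the volume of $\{\lb\in\mathbb R_+\Gamma_\co\mid d(\lb)\le1\}$, where the lattice $\Lambda_\co=\BZ\Gamma_\co$ has covolume $1$.

The cone and the lattice can be read from the tables of \cite{Co}. The cone consists of all real dominant elements of $\te_\co$. The lattice is generated by the long roots lying in $\te_\co$, except that it is the whole root lattice for $(3,2^{2j})$ in $\fso_{4j+3}$ and for $\tilde A_1$ in $G_2$.

To find $d$, restrict highest weight functions to the spherical $R$-orbit $R{\cdot}x$, where $x\in Z$. Let $\mathfrak u$ be the sum of the positive root spaces of $\rr$. Since $\mathfrak u^x=0$, this orbit dominates $\mathfrak u^*$, so $S(\mathfrak u)^{\mathfrak u}$ embeds in its coordinate ring. By \cite{Ko}, the weights of $S(\mathfrak u)^{\mathfrak u}$ generate the lattice spanned by the Kostant cascade $\{\kappa_i\}$ of $\rr$, and the weight $\sum n_i\kappa_i$ occurs in degree $\sum n_i$. Thus $d(\kappa_i)=1$. In all our cases the cascade is a basis of $\te_\co$, and we obtain the following values.
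\begin{itemize}
\item In height $2$, the cone is spanned by a basis of $\Lambda_\co$ with degrees $1,\dots,r$. The same is true for the exceptional orbits of rank $4$.
\item For $(3,2^{2j},1^l)$ in $\fso_N$, we have $d(\sum\lb_i\esi_i)=\lb_1+\lb_3+\dots+\lb_{2j+1}$.
\item For $\tilde A_1$ in $G_2$, both fundamental weights have degree $1$.
\item For $4A_1$, the numbers $d(\varpi_i)$ are $1,\frac52,3,4,\frac72,2,\frac32$ in $E_7$ and $2,4,5,7,6,4,3,1$ in $E_8$.
\end{itemize}

In height $2$, the long roots in $\te_\co$ form $r$ orthogonal pairs, so $|W_\co|\le2^rr!$. Equality holds, because $\deg\psi\ge2^r$ by Lemma~\ref{lm:double}. In height $3$, we have $W_\co=W$ if $\te_\co=\te$. Otherwise $W_\co$ is the Weyl group of type $B_r$ for $\fso_N$, and of type $F_4$ for $E_6$, $E_7$ and $E_8$. This gives Table~\ref{tab:deg}.

\begin{table}[ht]
\caption{Degrees for spherical nilpotent orbits with $\te_\co\subset\te_1$}\label{tab:deg}
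\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
$\co$&$r$&$|W_\co|$&$1/e(\co)$&$\deg\psi$\\ \hline
height $2$&$r$&$2^rr!$&$r!$&$2^r$\\
$(3,2^{2j})$&$2j+1$&$2^rr!$&$j!\,(j+1)!$&$2^r\binom{2j+1}j$\\
$(3,2^{2j},1)$&$2j+2$&$2^{r-1}r!$&$((j+1)!)^2$&$2^r\binom{2j+1}j$\\
$(3,2^{2j},1^l)$, $l\ge2$&$2j+2$&$2^rr!$&$2((j+1)!)^2$&$2^r\binom{2j+1}j$\\
$\tilde A_1$ in $G_2$&2&12&1&12\\
$A_1+\tilde A_1$ in $F_4$&4&1152&24&48\\
$3A_1$ in $E_6,E_8$; $(3A_1)'$ in $E_7$&4&1152&24&48\\
$4A_1$ in $E_7$&7&2903040&630&4608\\
$4A_1$ in $E_8$&8&696729600&20160&34560
\end{tabular}
\end{table}

\subsection{Semisimple orbits}
Let $\co_0$ be as in the proof of Theorem~\ref{thm:deg}. The algebra spanned by the highest weight vectors in $\mathrm{gr}\,\BC[\ov\co]$ is generated by finitely many of them, each either nilpotent or nonzero on $\co_0$. Hence $\Gamma_\co$ and $\Gamma_{\co_0}$ span the same cone, and $d$ differs from the linear degree function of $\co_0$ by a bounded amount. It follows that
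\[
 e(\co)=[\Lambda_\co:\Lambda_{\co_0}]\,e(\co_0).
\]
The spherical semisimple orbits and their weight monoids are listed in \cite{Kr}. For $\te_\co\subset\te_1$, we obtain the following degrees.
\begin{itemize}
\item For a Hermitian symmetric space of rank $r$, the orbit $\co_0$ has height $2$ and the index is $1$. As above, $\deg\psi=2^r$.
\item For $Sp_{2n}/(GL_1\times Sp_{2n-2})$ with $n\ge2$, we have $s_\co=0$, $r=2$ and index $2$. Thus $\deg\psi=8$.
\item For $SO_{2n+1}/GL_n$, the lattice $\Lambda_\co$ is the root lattice. Thus $\deg\psi=2^n\binom n{\lfloor n/2\rfloor}$.
\end{itemize}

\end{document}
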